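\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Linear Expansion Suffices for Almost All Spanning Trees\\ with Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is an \emph{$(n,d)$-expander} if its small vertex sets expand by a factor of $d$ and any two disjoint sets of $n/2d$ vertices are joined by an edge. How large must $d$ be to force the spanning trees of maximum degree $\Delta$? The published bounds grow with $n$, and Johannsen, Krivelevich, and Samotij showed that $d=O(\Delta)$ does not force all of these trees.

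We show that $d=O(\Delta)$ forces almost all of them, whatever their degrees. For every degree sequence with maximum at most $\Delta\le\sqrt n$, every $(n,C\Delta)$-expander contains all but an $e^{-n^c}$-fraction of the trees with this degree sequence. Here $C$ and $c$ are absolute constants, and the exceptional trees do not depend on the expander. The bound is best possible up to the value of $C$. We also show that expansion independent of $n$ forces every bounded degree tree that has $\Omega(n/k)$ pendant paths on $k$ vertices for some $k$. In particular, there is an absolute constant $C$ such that every $(n,C)$-expander contains every spanning comb. The main tool is a reservoir that partitions an arbitrary leftover set into paths of one common length, which may be far below the diameter of the graph.
\end{abstract}

\section{Introduction}

One calls a graph \emph{universal} for a family of graphs when each member of the family is among its subgraphs. The family studied here is $\mathcal T(n,\Delta)$, the $n$-vertex trees of maximum degree at most $\Delta$, and the host graph has exactly $n$ vertices. Montgomery~\cite{Mon} proved that for fixed $\Delta$ the random graph $G(n,C\log n/n)$ is asymptotically almost surely (a.a.s.) universal for $\mathcal T(n,\Delta)$; see~\cite{CLZ} for a recent refinement. Before that, the standard test case was the comb~\cite{KLW}. It is natural to ask which deterministic properties are responsible for such results.

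Alon, Krivelevich, and Sudakov~\cite{AKS} asked this for regular graphs with a spectral gap. Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP} showed that, for fixed $\Delta$, a ratio of order $\log^3n$ between the degree and the second eigenvalue suffices. Pavez-Sign\'e~\cite{PS} showed that a constant ratio suffices for trees with linearly many leaves. See~\cite{Wang} for a recent account.

Johannsen, Krivelevich, and Samotij~\cite{JKS} dropped regularity and assumed only vertex expansion. They proved that $(n,7\Delta n^{2/3})$-expanders are universal for $\mathcal T(n,\Delta)$ when $\log n\le\Delta\le cn^{1/3}$. Han and Yang~\cite{HY} lowered the expansion factor to $\Delta^{O(\sqrt{\log n})}$ and to $O(\Delta\sqrt n)$. For the path, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} reached a constant. In the other direction, it is shown in~\cite{JKS} that for $\Delta\approx n^{1/(r+1)}$ expansion of order $\Delta^{1+1/r}/\log n$ is necessary. This is much more than random graphs suggest, and explaining the discrepancy is one of the problems posed there.

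In this work, we show that neither the dependence on $n$ nor the superlinear dependence on $\Delta$ is typical: expansion $C\Delta$ suffices for almost all trees with any prescribed degrees. Prescribing the degrees fixes the number of leaves, so we must handle every possible number of leaves. Linearly many leaves can be embedded last, by a matching. If there are very few leaves, then the tree has bare paths much longer than the diameter of the host graph, and these can be routed between given ends. The difficulty lies in between. A tree with $n/k$ leaves, where $d\ll k\ll\log n$, has too few leaves to take up the roughly $n/d$ vertices that a greedy embedding leaves over, and its bare paths may be too short to be routed. Most of the paper deals with this range.

We do not prove that constant expansion forces \emph{every} bounded degree spanning tree. Section~\ref{sec:conclusion} describes what is missing.

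\subsection{Outline}
Section~\ref{sec:results} states the results. Section~\ref{sec:properties} develops the basic tools, and Section~\ref{sec:reservoir} constructs the reservoir. We prove Theorem~\ref{thm:legs} in Section~\ref{sec:universality} and Theorem~\ref{thm:main} in Section~\ref{sec:random}.

\subsection{Notation}
For a set $X$ of vertices of a graph, $\Gamma(X)$ is the set of vertices with a neighbor in $X$, and $N(X):=\Gamma(X)\setminus X$. The length of a path is its number of edges. A path in a tree is \emph{bare} if its inner vertices have degree two. A \emph{leg} is a path that consists of one leaf and vertices of degree two. Logarithms without a base are natural, and constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Our Results}\label{sec:results}

\subsection{Universality for Almost All Trees with Given Degrees}
Let $m(n,d):=\lceil n/2d\rceil$. We use the following notion from~\cite{JKS}.

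\begin{definition}[$(n,d)$-expander]
An $n$-vertex graph is an \emph{$(n,d)$-expander} if
\begin{itemize}
\item[(E1)] $|N(X)|\ge d|X|$ whenever $1\le|X|<m(n,d)$, and
\item[(E2)] any two disjoint sets of $m(n,d)$ vertices are joined by an edge.
\end{itemize}
\end{definition}

For a sequence $\mathbf d=(d_1,\dots,d_n)$, let $\mathcal T_{\mathbf d}$ be the set of trees on $\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$.

\begin{theorem}[Almost All Trees]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $2\le\Delta\le\sqrt n$, and let all entries of $\mathbf d$ be at most $\Delta$. Then there is a family $\mathcal T^*_{\mathbf d}\subseteq\mathcal T_{\mathbf d}$ with $|\mathcal T^*_{\mathbf d}|\ge(1-e^{-n^c})|\mathcal T_{\mathbf d}|$ such that every $(n,d)$-expander with $d\ge C\Delta$ is universal for $\mathcal T^*_{\mathbf d}$.
\end{theorem}

By averaging, the same holds for any class of labeled trees that is defined by a condition on the degrees. An example is the class of trees with maximum degree at most $\Delta$ and a given number of leaves. Almost all labeled trees have maximum degree $O(\log n/\log\log n)$~\cite{Moon}, so one family containing almost all of the $n^{n-2}$ labeled trees lies in every $(n,C\log n/\log\log n)$-expander.

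\subsection{Trees with Many Legs}
Our second result applies to an explicit class of trees.

\begin{theorem}[Trees with Many Legs]\label{thm:legs}
For every $\eps>0$ there is $C=C(\eps)$ with the following property. Suppose that $T\in\mathcal T(n,\Delta)$ has, for some $k\ge1$, at least $\eps n/k$ disjoint legs on $k$ vertices. Then every $(n,d)$-expander with $d\ge C\Delta^4$ contains $T$.
\end{theorem}

The point is that $C$ depends on neither $n$ nor $k$. The case $k=1$ is that of linearly many leaves, and $k=\lfloor n/2\rfloor$ covers the Hamilton path. A \emph{comb} is obtained from a path by attaching legs of one common size to all of its vertices. Since at least half of the edges of a tree without vertices of degree two end in leaves, we obtain the following.

\begin{corollary}
There is an absolute constant $C$ such that every $(n,C)$-expander contains every $n$-vertex comb. Moreover, for all $\Delta$ and $R$ there is $C(\Delta,R)$ such that every $(n,C(\Delta,R))$-expander contains every $T\in\mathcal T(n,\Delta)$ whose maximal bare paths have lengths within a factor $R$ of one another.
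\end{corollary}

\subsection{A Lower Bound Construction}
The bound in Theorem~\ref{thm:main} has the right order of magnitude.

\begin{proposition}
Let $20\le\Delta\le\sqrt n$ and $d:=\lfloor\Delta/10\rfloor$. There is an $(n,d)$-expander that has no spanning tree with all degrees in $\{1,\Delta\}$.
\end{proposition}

\begin{proof}
Let $m:=m(n,d)$. Take a clique on $n-m+1$ vertices and an independent set $Z$ of $m-1$ further vertices. Join each vertex of $Z$ to $d$ vertices of the clique, using disjoint sets for different vertices of $Z$. Every $m$-set meets the clique, so (E2) holds. Subsets of $Z$ satisfy (E1), and any other set $X$ with $|X|<m$ has $|N(X)|\ge n-2(m-1)\ge n/2\ge d|X|$.

The closed neighborhoods of the vertices of $Z$ are disjoint. Hence every spanning tree has at least $m-1\ge5n/\Delta-1$ vertices that are not leaves. A tree with all degrees in $\{1,\Delta\}$ has only $(n-2)/(\Delta-1)$ such vertices.
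\end{proof}

\section{Properties of $(n,d)$-Expanders}\label{sec:properties}

From now on, $G$ is an $(n,d')$-expander for some $d'\ge d\ge4$, with vertex set $V$, and $m:=m(n,d)$. If $m=1$, then $G$ is complete and there is nothing to prove. We therefore assume $m\ge2$, so that $n>2d$ and $m\le n/d$. In particular, $n$ is large whenever $d$ is. We use only the following two properties.
\begin{itemize}
\item[(P1)] Any two disjoint sets of size at least $m$ are joined by an edge. Hence $|\Gamma(X)|>n-2m$ whenever $|X|\ge m$.
\item[(P2)] $|\Gamma(X)|\ge d|X|/4$ whenever $|X|\le2m$.
\end{itemize}
Property (P2) follows from (E1) if $|X|<m(n,d')$. Otherwise (E2) gives $|\Gamma(X)|\ge n-2m\ge dm/2$.

\subsection{Partitioning Expanders}
The random partition used in~\cite{JKS} needs $d=\Omega(\log n)$. Instead, we start from an arbitrary partition and repair it.

\begin{lemma}[Partition Lemma]\label{lem:partition}
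Let $K,D\ge1$ be integers with $d\ge200K^2D$. There is a partition $V=U\cup C_1\cup\dots\cup C_K$ with $|C_i|\le11Km$ such that every $X\subseteq V$ with $|X|\le m$ satisfies
\[
|\Gamma(X)\cap U|\ge D|X|\qquad\text{and}\qquad|\Gamma(X)\cap C_i|\ge|X|\quad(1\le i\le K).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $B_1,\dots,B_K$ of size $10Km$, and let $B_0$ be the rest of $V$. Put $w_0:=D$ and $w_i:=1$ for $i\ge1$. We maintain sets $Y_0,\dots,Y_K$, initially empty. For each $i$, every $y\in Y_i$ is assigned $w_i$ \emph{private} neighbors, and no vertex is assigned twice. The set $P$ of all private neighbors will only grow, and we ensure that
\begin{equation}\label{eq:invariant}
w_i|Y_i|<m\qquad\text{and}\qquad|\Gamma(Y_i)\cap(B_i\setminus P)|\le w_i|Y_i|\qquad(0\le i\le K).
\end{equation}
In particular, $|P|\le2Km$.

Suppose that for some $i$ there is a set $X\subseteq V\setminus Y_i$ with $|X|\le m$ and $|\Gamma(X)\cap(B_i\setminus P)|<w_i|X|$. Add $X$ to $Y_i$. The second inequality of~\eqref{eq:invariant} persists, and $|Y_i|<2m$. If $i\ge1$ and $|Y_i|\ge m$, then (P1) gives $|\Gamma(Y_i)\cap(B_i\setminus P)|\ge10Km-2m-2Km>2m$, a contradiction. If $i=0$, then (P2) gives $d|Y_0|/4\le D|Y_0|+12K^2m$, and so $D|Y_0|<m$. Thus~\eqref{eq:invariant} still holds.

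A set $Z\subseteq Y_0\cup\dots\cup Y_K$ requires at most $(K+D)|Z|$ private neighbors. As $|Z|\le(K+1)m$, property (P2) gives $|\Gamma(Z)|\ge d|Z|/(4K+4)\ge(K+D)|Z|$. By Hall's theorem, the assignment extends to $X$. We extend it along augmenting paths, so that no vertex leaves $P$.

When no such $X$ is left, let the $i$-th part consist of $B_i\setminus P$ and the private neighbors assigned to $Y_i$, and call the $0$-th part $U$. If $|X|\le m$, then $X\cap Y_i$ has $w_i|X\cap Y_i|$ neighbors in this part inside $P$, and $X\setminus Y_i$ has at least $w_i|X\setminus Y_i|$ neighbors in it outside $P$.
\end{proof}

\subsection{Extendable Forests}
We use the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}, including the deletion of leaves as in~\cite{DKN,Mon}. We give the short proofs of the form that we need.

Fix an integer $\beta\ge\Delta+10$, let $D:=2\beta$, and let $U$ be as in Lemma~\ref{lem:partition}. Note that $|U|\ge0.9n$. Consider a rooted forest $F\subseteq G$ whose non-root vertices lie in $U$. Let $c_F(v)$ be the number of children of $v$, which is zero if $v\notin V(F)$. We call $F$ \emph{extendable} if
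\[
\rho(X):=|\Gamma(X)\cap(U\setminus V(F))|-\sum_{v\in X}\bigl(D-c_F(v)\bigr)\ge0\qquad\text{whenever }|X|\le2m.
\]
The \emph{room} of $F$ is $|U\setminus V(F)|$. By Lemma~\ref{lem:partition} and (P1), any set of isolated roots outside $U$ is extendable.

\begin{lemma}[Extension]\label{lem:extend}
Let $F$ be extendable.
\begin{enumerate}[(i)]
\item Deleting a childless vertex that lies in $U$ preserves extendability.
\item If the room is at least $5Dm$, then we can add a new root from $U$, or a new child to any given vertex $v$ of $F$ with $c_F(v)<D$, and preserve extendability.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a child $w$ to $v$ changes $\rho(X)$ by $\mathbf 1[v\in X]-\mathbf 1[w\in\Gamma(X)]\le0$, and adding a root $w$ changes it by $-\mathbf 1[w\in\Gamma(X)]$. This proves (i).

For (ii), call $X$ \emph{tight} if $|X|\le2m$ and $\rho(X)=0$. By (P1) and the bound on the room, tight sets have fewer than $m$ vertices. Since $\rho$ is submodular, a union of tight sets is tight. The union of all tight sets has at most $Dm$ neighbors in $U\setminus V(F)$, and any other vertex of $U\setminus V(F)$ can serve as a new root. Now let $X$ be the union of the tight sets that avoid $v$. As $\rho(X\cup\{v\})\ge0$ and $c_F(v)<D$, the vertex $v$ has a neighbor in $U\setminus V(F)$ outside $\Gamma(X)$. This neighbor can serve as the new child.
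\end{proof}

Let $P$ be a path whose ends lie in $F$ and whose inner vertices do not. We say that $P$ \emph{can be added} to $F$ if, for some edge $e$ of $P$, hanging the two parts of $P-e$ from the ends of $P$ gives an extendable forest. The edge $e$ may be used in our constructions, but it is not recorded in $F$. Put
\[
y_a:=\lceil m/\beta^a\rceil,\qquad a^*:=\min\{a\ge0: y_a=1\}.
\]

\begin{lemma}[Linking]\label{lem:link}
Let $F$ be extendable. Let $A,B\subseteq V(F)$ be disjoint sets of size at least $y_a$ whose vertices have at most $\beta$ children each. If $r\ge2a+1$ and the room is at least $5Dm+4m+r$, then some path of length $r$ from $A$ to $B$ can be added to $F$.
\end{lemma}

\begin{proof}
Starting from $y_a$ vertices of $A$, grow layers of sizes $y_{a-1},\dots,y_0=m$, giving each vertex at most $\beta$ new children. Do the same from $B$, with $r-1-a$ in place of $a$. This takes at most $4m+r$ vertices. By (P1), an edge joins the two last layers. Keep the resulting path, and delete the other new vertices by Lemma~\ref{lem:extend}(i).
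\end{proof}

Apart from the temporary trees in this proof, a vertex will receive at most $\Delta$ children from the tree being embedded and at most ten from auxiliary structures. The hypotheses on children will therefore always hold. Vertices called \emph{new} are always obtained from these two lemmas.

\section{A Reservoir for Paths of Equal Length}\label{sec:reservoir}

Let $O$ and $I$ be disjoint sets of equal size. An \emph{$(O,I,\ell)$-system} is a family of $|O|$ disjoint paths, each with $\ell$ vertices, one end in $O$, and the other end in $I$. We do not prescribe which ends are paired. This section proves the following.

\begin{proposition}[Reservoir]\label{prop:reservoir}
For every $0<\theta\le10^{-6}$ there are $\ell_0=\ell_0(\theta)\ge100$ and $C=C(\theta)$ with the following property. Let $d\ge CD$ and $\ell_0\le h\le n^{1/4}$. Then there are a set $U$ as in Lemma~\ref{lem:partition}, an extendable forest $F$, an integer $\ell$ with $h/3<\ell\le h$, and disjoint sets $O,I\subseteq V(F)$ of a common size $N\le6\theta n/h$ such that $Z:=V(F)\cup(V\setminus U)$ satisfies:
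\begin{enumerate}[(i)]
\item $|Z|\le N\ell-\theta n/2$;
\item every set of exactly $N\ell$ vertices that contains $Z$ is the vertex set of an $(O,I,\ell)$-system.
\end{enumerate}
\end{proposition}

For $\ell=\ell_0$ this follows by joining $\ell_0$ layers with perfect matchings, as is done in~\cite{HMMP}. The number of layers is limited by $d$, so longer paths must be obtained differently. We repeatedly join the paths in pairs, at a cost that decreases geometrically. A gradual reduction of the number of paths also appears in~\cite{DMMPS}, where it is done by rotations. Here it is done by structures that are set aside in advance and that keep all lengths equal. Throughout this section, $d\ge10^8D$.

\subsection{Sparse Switches}
The following objects are relatives of superconcentrators.

\begin{definition}[Switch]
Let $X$ and $Y$ be disjoint sets. An \emph{$(X,Y)$-switch of size $b$} is a pair $(A,B)$ of disjoint $b$-sets, both avoiding $X\cup Y$, with the following property. For all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|=|Y'|$, there is a perfect matching in $G$ between $A\cup X'$ and $B\cup Y'$.
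\end{definition}

We need switches with far fewer than $m$ vertices, a scale at which (P1) says nothing. The next lemma transfers (P1) to that scale. It samples vertices if the graph is dense everywhere, and edges if it is sparse somewhere.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $s$ be a multiple of $1800$, and let $s\tau\ge10^4m$. Consider a bipartite graph in which each side is partitioned into $s$ clusters of size $\tau$, and any $m$ vertices on one side are joined to any $m$ vertices on the other. Then we can choose $t\in\{s,s/30\}$, $t$ clusters on each side, and a set $Q$ of $O(s\tau^{1/3})$ vertices with the following property. Any $t/30$ chosen clusters on one side and any $t/30$ chosen clusters on the other are joined by an edge with both ends in $Q$.
\end{lemma}

\begin{proof}
Let $M:=s\tau$, $\Lambda:=\lceil\tau^{1/3}\rceil$, and $\gamma:=10^{-4}$. A \emph{pair} consists of $s/30$ clusters on each side.

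Suppose first that every pair spans a subgraph with maximum degree at most $\Lambda$ and at least $\gamma\Lambda M$ edges. Let $t:=s$, and put each vertex into $Q$ independently with probability $p:=\min\{1,C_0\tau^{-2/3}\}$, where $C_0$ is a large constant. If $p=1$, we are done. Otherwise, for a given pair, the expected number of edges of its subgraph inside $Q$ is $\mu\ge\gamma C_0^2s$. By Janson's inequality~\cite[Theorem~2.14]{JLR}, there is no such edge with probability at most
\[
\exp\Bigl(-\frac{\mu}{2(1+2\Lambda p)}\Bigr)\le\exp\Bigl(-\frac{\gamma C_0^2s}{2(1+4C_0)}\Bigr)\le e^{-2s}.
\]
There are at most $4^s$ pairs, and $|Q|\le4pM$ with probability at least $1/2$. So a suitable $Q$ exists.

Otherwise, choose the clusters of a pair that spans no such subgraph, and let $t:=s/30$. In this pair take a maximal subgraph $H$ of maximum degree at most $\Lambda$. It has fewer than $\gamma\Lambda M$ edges, so each side has fewer than $\gamma M$ vertices of degree $\Lambda$ in $H$. Delete these vertices. By maximality, every remaining edge of the pair belongs to $H$.

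Any $t/30$ chosen clusters retain at least $M/900-\gamma M\ge M/1000$ vertices. Hence two such sets on opposite sides span a matching with at least $M/1000-m\ge M/2000$ edges of $H$. Select each edge of $H$ independently with probability $\min\{1,4000/\tau\}$. A given matching is missed with probability at most $e^{-2s}$, and the expected number of selected edges is $O(\Lambda s)$. As before, some outcome has $O(\Lambda s)$ edges and misses none of the at most $4^s$ matchings. Let $Q$ be the set of ends of these edges.
\end{proof}

\begin{lemma}[Small Switches]\label{lem:switch}
Let $n/g$ be at least a sufficiently large absolute constant. Let $F$ be extendable with room at least $n/2$, and let $X,Y\subseteq V(F)$ be disjoint sets of size at most $g$. Then we can extend $F$ so that the new vertices form an $(X,Y)$-switch of size exactly $\lceil g(n/g)^{2/5}\rceil$.
\end{lemma}

\begin{proof}
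We arrange the new vertices in disjoint edges, called \emph{cells}, each with a \emph{tail} and a \emph{head}. The tails will form $A$ and the heads $B$. Regard the vertices of $X$ as tails and those of $Y$ as heads. Draw an \emph{arrow} from a cell or a vertex of $X$ to a cell or a vertex of $Y$ if the tail of the former is adjacent to the head of the latter.

It suffices to ensure that $X'$ and $Y'$ are always connected by $|X'|$ disjoint paths of arrows through the cells. We can then match along these arrows, and match the tail of every unused cell to its own head. Note that if Lemma~\ref{lem:link} gives a path of odd length from a tail to a head, then its inner vertices pair up into cells that form a path of arrows.

\emph{Step 1: hubs.} Let $s:=1800g$, and let $\tau$ be the least power of two with $s\tau\ge10^4m$. Then $\tau\le n/g$. Create $2s$ cells, called $s$ \emph{out-hubs} and $s$ \emph{in-hubs}. From each out-hub grow a complete binary tree of cells with $\tau$ leaves, with arrows pointing away from the hub. To branch, give a tail two children, which are heads, and give each of these one child, which is its tail. Symmetrically, grow trees with arrows pointing towards the in-hubs. This takes $8s\tau<n/4$ vertices at most.

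Apply Lemma~\ref{lem:sparse} to the edges between the tails of the out-leaves and the heads of the in-leaves, with one cluster for each tree. Keep the hubs and the cells on the paths from the hubs to the leaves that meet $Q$. Delete the rest.

\emph{Step 2: nodes.} By Lemma~\ref{lem:link}, greedily connect $t/2$ chosen in-hubs to distinct chosen out-hubs by paths of $O(\log(n/g))$ arrows. Each such path, together with its two trees, is a \emph{node}. Define a digraph $H$ on the nodes, with an arc from $x$ to $x'$ if an arrow leads from an out-leaf of $x$ to an in-leaf of $x'$. Disjoint paths in $H$ give disjoint paths of arrows. With $j:=t/30$, the digraph $H$ has $15j$ nodes, and it has an arc from any $j$ nodes to any other $j$ nodes.

\emph{Step 3: a well-linked set.} Fix a set $R_0$ of $5j$ nodes. Start with empty sets $Z^+,Z^-$, and write $Z^\circ:=Z^+\cup Z^-$. Suppose that a set $S$ of at most $j$ nodes outside $Z^\circ$ has fewer than $|S|$ out-neighbors outside $R_0\cup Z^\circ\cup S$. Then add $S$ to $Z^+$. Treat in-neighbors and $Z^-$ in the same way, and repeat for as long as possible.

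At all times, $Z^+$ has at most $|Z^+|$ out-neighbors outside $R_0\cup Z^\circ$, and similarly for $Z^-$. Neither set ever reaches size $j$. Indeed, the first to do so would have size below $2j$, but more than $15j-5j-3j-j$ such neighbors. Hence $R:=R_0\setminus Z^\circ$ has at least $3j\ge g$ nodes.

We claim that any $S,S'\subseteq R$ of equal size are connected by $|S|$ disjoint paths in $H-Z^\circ$. If not, then by Menger's theorem they are separated by a set $C$ with $|C|<|S|$. Let $S^+$ be the set of nodes reachable from $S\setminus C$ in $H-Z^\circ-C$. If $|S^+|\le j$, then $S^+$ has at least $|S^+|\ge|S\setminus C|$ out-neighbors outside $R_0\cup Z^\circ\cup S^+$. They all lie in $C\setminus S$, so $|C|\ge|S|$, which is false. Thus $|S^+|>j$. In the same way, more than $j$ nodes can reach $S'\setminus C$. These two sets are disjoint and no arc leads from the first to the second, a contradiction.

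\emph{Step 4: terminals.} Connect the vertices of $X$, one at a time, by paths of arrows to the in-hubs of distinct nodes of $R$. When $x$ vertices remain, at least $x$ nodes are unused, so Lemma~\ref{lem:link} provides one more path, of length $O(\log(n/x))$. The total length is $O(g\log(n/g))$. In the same way, connect the out-hubs of distinct nodes of $R$ to the vertices of $Y$. By Step~3, we now have a switch.

Its size is $O\bigl(g(n/g)^{1/3}\log(n/g)\bigr)\le g(n/g)^{2/5}$. Add further cells to reach the stated size.
\end{proof}

\subsection{Halving the Number of Paths}
A set $W$ disjoint from $O\cup I$ \emph{converts} $(O,I,\ell)$ into $(O',I',\ell')$ if, for every $(O,I,\ell)$-system $\mathcal P$ that avoids $W$, the set $V(\mathcal P)\cup W$ is the vertex set of an $(O',I',\ell')$-system. We do not know in advance how $\mathcal P$ pairs $O$ with $I$. To cope with this, we split a regular bipartite multigraph evenly, as one does when routing in a Bene\v s network~\cite{Ben}.

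\begin{lemma}[Halving]\label{lem:halve}
Let $F$ be extendable with room at least $3n/4$, and let $O,I\subseteq V(F)$ be disjoint sets of size $N$. Suppose that $\kappa:=n/N$ is at least a sufficiently large absolute constant and that $2\le\ell\le\kappa\le n^{1/3}$. Then we can extend $F$ by a set $W$ that converts $(O,I,\ell)$ into some $(O',I',\ell')$ with $O',I'\subseteq W$ and $N':=|O'|=|I'|$, where
\[
\tfrac12N\le N'\le\tfrac12(1+\kappa^{-1/20})N,\qquad2\ell\le\ell'\le2\ell+\kappa^{9/10},\qquad|W|=N'\ell'-N\ell.
\]
\end{lemma}

\begin{proof}
Let $g$ be the least even integer that is at least $N\kappa^{-4/5}$, and put
\[
J:=\lceil N/g\rceil,\qquad b:=\lceil g(n/g)^{2/5}\rceil,\qquad f:=\lceil b/J\rceil,\qquad L:=2\lceil\log_2(n/f)\rceil+2.
\]
Then $J\le2\kappa^{4/5}\le g\le b=O(N\kappa^{-2/25})$ and $L=O(\log\kappa)$. Create $Jg-N<g$ new paths on $\ell$ vertices, put their ends into $O$ and $I$, and treat them as part of every system. Partition $O$ and $I$ into sets $O_1,\dots,O_J$ and $I_1,\dots,I_J$ of size $g$. Let
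\[
\Pi:=JL+\ell\qquad\text{and}\qquad\ell':=2\Pi+JL+1.
\]

\emph{Construction.} To each vertex of $O_j$ attach a new path of length $(J-j)L$, and let $Y_j$ be the set of far ends. To each vertex of $I_j$ attach a new path of length $jL$, and let $X_j$ be the set of far ends. Let $X_j'$ and $Y_j'$ be sets of $g/2$ new roots each. By Lemma~\ref{lem:switch}, construct disjoint switches of size $b$:
\[
(A^0_j,B^0_j)\text{ for }(X'_j,Y_j),\qquad(A^1_j,B^1_j)\text{ for }(X_j,Y_j),\qquad(A^2_j,B^2_j)\text{ for }(X_j,Y'_j).
\]
Give $A^i_j$ the \emph{height} $i\Pi+jL$, and give $B^i_j$ the height $i\Pi+jL+1$. Give $X'_j$ the height of $A^0_j$, and $Y'_j$ the height of $B^2_j$.

For each $i$ and each $j<J$, use Lemma~\ref{lem:link} to join $B^i_j$ to $A^i_{j+1}$ by disjoint paths of length $L-1$, until fewer than $f$ vertices of each set are left. Heights increase by one along these paths. From every vertex of the sets $X'_j$, and from every vertex of the sets $A^i_j$ that has not been joined, grow a new path down to height $1$. From every vertex of the sets $Y'_j$, and from every vertex of the sets $B^i_j$ that has not been joined, grow a new path up to height $\ell'$.

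Let $O'$ and $I'$ be the sets of vertices of heights $1$ and $\ell'$, and let $W$ be the set of all new vertices. Then $|O'|=|I'|=N'$, where
\[
N/2\le N'\le Jg/2+3(b+Jf)\le N/2+10b.
\]
Together with $\ell'=2\ell+3JL+1$, this gives the stated bounds.

\emph{Conversion.} Let $\mathcal P$ be a system, and prolong its paths by the attached paths, so that they run from $\bigcup_j Y_j$ to $\bigcup_j X_j$. Form a bipartite multigraph with an edge $jj'$ for every path from $Y_j$ to $X_{j'}$. It is $g$-regular, so by K\H onig's theorem it is the union of two $(g/2)$-regular multigraphs. Call the corresponding paths \emph{early} and \emph{late}.

Let the heights along an early path from $Y_j$ to $X_{j'}$ run from $jL+1$ to $\Pi+j'L$. This agrees with its length, which is $(J-j)L+(\ell-1)+j'L$. On a late path, increase these heights by $\Pi$. For each $j$, take perfect matchings
\begin{itemize}
\item in the switch $(A^0_j,B^0_j)$, for $X'_j$ and the $g/2$ early vertices of $Y_j$;
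\item in the switch $(A^1_j,B^1_j)$, for the $g/2$ early vertices of $X_j$ and the $g/2$ late vertices of $Y_j$;
\item in the switch $(A^2_j,B^2_j)$, for the $g/2$ late vertices of $X_j$ and $Y'_j$.
\end{itemize}
Every edge of these matchings and of our paths joins consecutive heights. Every vertex outside $I'$ lies on exactly one such edge going up, and every vertex outside $O'$ on exactly one going down. So these edges form an $(O',I',\ell')$-system on $V(\mathcal P)\cup W$.

This argument also applies to an abstract system whose paths do not lie in $G$, so in any case $|W|=N'\ell'-N\ell\le2n\kappa^{-1/20}$. In particular, the room stays above $n/2$ during the construction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reservoir}]
Let $\ell_0$ be large in terms of $\theta$, let $C$ be large in terms of $\ell_0$, and put $N_0:=\lceil\theta n/\ell_0\rceil$. Apply Lemma~\ref{lem:partition} with $K=\ell_0$. Then $|C_i|\le N_0/10$. Take the vertices of $C_1$ and $C_K$ as roots, and enlarge these two sets by new roots to disjoint sets $O_0$ and $I_0$ of size $N_0$.

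As long as $\ell_i\le h/3$, apply Lemma~\ref{lem:halve} to convert $(O_i,I_i,\ell_i)$ into $(O_{i+1},I_{i+1},\ell_{i+1})$. Write $N_i:=|O_i|$ and $\kappa_i:=n/N_i$. We claim that $\theta n\le N_i\ell_i\le2\theta n$ throughout. These bounds give $\ell_i\le\kappa_i\le\ell_i/\theta\le n^{1/3}$ and leave enough room, so the lemma applies. It gives $\ell_{i+1}\ge2\ell_i$ and
\[
1\le\frac{N_{i+1}\ell_{i+1}}{N_i\ell_i}\le\bigl(1+\ell_i^{-1/20}\bigr)\bigl(1+\theta^{-1}\ell_i^{-1/10}\bigr).
\]
Since $\ell_i\ge2^i\ell_0$, the product of these ratios is at most $3/2$, and the claim follows. Also $\ell_{i+1}\le3\ell_i$. So the final triple $(O,I,\ell)$ has $h/3<\ell\le h$ and $N\le6\theta n/h$.

Let $W$ be the union of the converting sets. It converts $(O_0,I_0,\ell_0)$ into $(O,I,\ell)$, and $|W|=N\ell-N_0\ell_0$. Hence $|Z|\le|W|+2N_0+N_0\ell_0/10\le N\ell-\theta n/2$, which is (i).

For (ii), let $S\supseteq Z$ have size $N\ell$. Partition $S\setminus W$ into layers $V_1,\dots,V_K$ of size $N_0$ with $V_1=O_0$, $V_K=I_0$, and $V_i\supseteq C_i$. Suppose that two consecutive layers have no perfect matching between them. By Hall's theorem, they contain sets $X$ and $Y$ with $|X|+|Y|>N_0$ and no edge between them. By (P1) we may assume $|X|<m$. Then $X$ has at least $|X|$ neighbors in the layer containing $Y$, a contradiction. So $S\setminus W$ is the vertex set of an $(O_0,I_0,\ell_0)$-system, and $W$ converts it.
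\end{proof}

\section{Tree-Universality of $(n,d)$-Expanders}\label{sec:universality}

To use the reservoir, we must embed the rest of the tree so that the vertices of $O$ lie at the right places on its legs. Like Montgomery~\cite{Mon}, we cover such a set in stages, with longer paths as fewer vertices remain. We first isolate what this requires of the tree.

Let $T$ be rooted, and consider a sequence of distinct non-root leaves. The \emph{gain} of one of these leaves is the number of non-root vertices on its path to the root that lie on the corresponding path of no earlier leaf. Passing to a subsequence does not decrease gains.

\begin{definition}[Schedule]
Let $h\ge2$, $a_0\ge0$, and $N\ge y_{a_0}$. An \emph{$(h,N,a_0)$-schedule} is such a sequence that is divided into consecutive blocks, indexed in increasing order by $a=a_0$ and by all $a$ with $a_0<a\le a^*$. Block $a_0$ has $2N$ leaves, block $a>a_0$ has $2y_{a-1}$ leaves, and every leaf in block $a$ has gain at least $h+2a+1$.
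\end{definition}

Note that $2y_{a-1}\le4m\beta^{1-a}$ for $1\le a\le a^*$.

\begin{lemma}[Covering]\label{lem:cover}
Let $T\in\mathcal T(n,\Delta)$ have an $(h,N,a_0)$-schedule, and let $2\le\ell\le h$. Call the ancestor at distance $\ell-1$ of a scheduled leaf its \emph{mark}. Let $T'$ be a subtree containing the root and all marks. Let $F$ be extendable with room at least $|V(T')|+6Dm+2\max\{a_0,a^*\}$, and let $X\subseteq V(F)$ with $|X|\le N$. Then we can extend $F$ and embed $T'$ so that every vertex of $X$ is the image of a mark, and all other images are new vertices.
\end{lemma}

\begin{proof}
Map the root of $T$ to a new root, and treat the scheduled leaves in order. Consider a leaf in block $a$, with mark $v$, and let $u$ be the ancestor of $v$ at distance $2a+1$. By the bound on the gain, no vertex of the path from $u$ to $v$ has been embedded yet. Embed $u$ and its missing ancestors by Lemma~\ref{lem:extend}. Suppose that a path of length $2a+1$ from the image of $u$ to an uncovered vertex of $X$ can be added to the forest. Then we map the path from $u$ to $v$ onto it. Otherwise we say that $u$ \emph{fails}, and we embed the path by Lemma~\ref{lem:extend}.

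We claim that fewer than $y_a$ vertices of $X$ are uncovered at the end of block $a$. Suppose that this is false for the first time in block $a$. The size of the block exceeds the number of vertices uncovered at its start by at least $y_a$. Hence at least $y_a$ distinct vertices $u$ failed in it. By Lemma~\ref{lem:link}, we can now add a path $P$ of length $2a+1$ from the image of one such $u$ to an uncovered vertex. Keeping $P$, delete in reverse order all other vertices that have been added since $u$ was embedded. By Lemma~\ref{lem:extend}(i), the forest stays extendable. So $P$ could have been added at that time, and $u$ did not fail, a contradiction.

The last block has $y_a=1$, so all of $X$ is covered. Embed the rest of $T'$ by Lemma~\ref{lem:extend}.
\end{proof}

As in~\cite{JKS}, we now distinguish three cases according to the shape of the tree. In each of them, $T\in\mathcal T(n,\Delta)$, and $d$ only has to be linear in $\beta$.

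\begin{proposition}[Case 1: many leaves]\label{prop:leaves}
Suppose that $T$ has at least $\eps n$ leaves and a $(2,11m,0)$-schedule. If $d\ge C(\eps)\beta$, then $G$ contains $T$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:partition} with $K=1$, and let $F$ consist of the vertices of $C_1$ as roots. Obtain $T'$ by deleting all non-root leaves, and apply Lemma~\ref{lem:cover} with $\ell=2$ and $X=C_1$. Let $P\supseteq C_1$ be the set of images of the parents of the deleted leaves, and let $L\subseteq U$ be the set of unused vertices. Each $p\in P$ needs $k(p)$ neighbors of its own in $L$, where $1\le k(p)\le\Delta$ and $\sum_pk(p)=|L|$.

Suppose that Hall's condition fails for $S\subseteq P$. By extendability, $|S|\ge m$. The set $Y:=L\setminus\Gamma(S)$ therefore has fewer than $m$ vertices, and $|Y|>\sum_{p\notin S}k(p)\ge|P\setminus S|$. But $Y$ has at least $|Y|$ neighbors in $C_1$, and none of them lies in $S$, a contradiction.
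\end{proof}

\begin{proposition}[Case 2: legs of moderate length]\label{prop:legs}
Let $0<\theta\le10^{-6}$ and $2\ell_0(\theta)\le k\le n^{1/4}$. Suppose that $T$ has a $(\lfloor k/2\rfloor,\lceil13\theta n/k\rceil,\lfloor k/8\rfloor)$-schedule whose leaves lie on disjoint legs on $k$ vertices, none containing the root. If $d\ge C(\theta)\beta$, then $G$ contains $T$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:reservoir} with $h=\lfloor k/2\rfloor$, so that $N\le13\theta n/k$. Obtain $T'$ by deleting the $\ell-1$ vertices below each mark. There are at least $2N$ marks, so $|V(T')|\le n-N\ell$, whereas $F$ has room $n-|Z|\ge n-N\ell+\theta n/2$. Apply Lemma~\ref{lem:cover} with $X=O$. Then use Lemma~\ref{lem:extend} to complete the legs whose marks were not mapped into $O$.

In total we have used $n-N\ell$ new vertices, so the room never falls below $\theta n/2$. The other $N\ell$ vertices include $Z$ and hence span an $(O,I,\ell)$-system. Its paths complete the remaining legs, whichever way they pair $O$ with $I$.
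\end{proof}

In the third case, the ends of the paths are prescribed. We correct the pairing with a sorting network, following~\cite{KLOP,HMMP}.

\begin{proposition}[Case 3: long bare paths]\label{prop:bare}
Suppose that $T$ has at least $\eps n/k$ disjoint bare paths on $k\ge\log^5n$ vertices. If $d\ge C(\eps)\beta$, then $G$ contains $T$.
\end{proposition}

\begin{proof}
By cutting the paths and halving $\eps$, we may assume $k=\lceil\log^5n\rceil$. Apply Proposition~\ref{prop:reservoir} with $\theta=\min\{\eps/13,10^{-6}\}$ and $h=\lfloor k/2\rfloor$, so that $N\le\eps n/k$. Let $r:=2\lceil\log_2n\rceil+1$. By Lemma~\ref{lem:link}, we can link any two vertices of the forest by a path of any length at least $r$.

Choose $s\equiv1\pmod6$ with $r\le s\le r+5$. A \emph{comparator} consists of a new cycle $b_0a_0b_1a_1\dots b_{2s-1}a_{2s-1}$ and new paths of length $r$ from $b_j$ to $a_{j+2}$ for all $j\notin\{0,s\}$, with indices modulo $2s$. These paths and the edges $a_ib_i$ form two paths, from $a_2$ to $b_0$ and from $a_{s+2}$ to $b_s$. With the edges $a_ib_{i+1}$ instead, the index advances by three at a time. As $\gcd(3,2s)=1$ and $3s\equiv s\pmod{2s}$, we then get paths from $a_2$ to $b_s$ and from $a_{s+2}$ to $b_0$. In both cases, the two paths cover the comparator and use $s$ edges of the cycle each.

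Take a sorting network on $N$ wires with $O(\log^2n)$ layers~\cite{Bat}. Represent each layer by comparators, together with a path of the same length for each idle wire. Link $I$ to the first layer, and each layer to the next, by paths of length $r$. Let $I^*$ be the set of outputs of the last layer. Every bijection from $I$ to $I^*$ is realized by disjoint paths that cover this structure. Each of them has the same number $t=O(\log^4n)$ of vertices outside $I$.

Delete $\ell+t+2(r-1)\le k-2$ consecutive inner vertices from each of $N$ bare paths of $T$, and embed the remaining forest on new vertices. For the $i$-th gap, link the image of the vertex before it to the $i$-th vertex of $O$, and link the $i$-th vertex of $I^*$ to the image of the vertex after it, by paths of length $r$. In total we have used $n-N\ell$ new vertices, so the room never falls below $\theta n/2$. The other $N\ell$ vertices span an $(O,I,\ell)$-system. Set the comparators so that the path starting at the $i$-th vertex of $O$ continues to the $i$-th vertex of $I^*$.
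\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legs}]
Let $\beta:=2\Delta^2+10$, $\theta:=\min\{\eps/50,10^{-6}\}$, and $d:=C\Delta^4$ with $C$ large. If $k\ge\log^5n$, apply Proposition~\ref{prop:bare}. Otherwise, root $T$ at a vertex of degree at least three, and call the leaves of the given legs \emph{available}.

We choose a schedule backwards. To obtain a leaf of gain at least $g$, select a deepest available leaf. Take its ancestor $u$ at distance $g-1$, and make all leaves below $u$ unavailable. The leaves selected afterwards come earlier in the schedule and do not lie below $u$, so the gain is indeed at least $g$.

This step uses up at most $\Delta^{\max\{0,g-k\}}$ available leaves. For $g\le k$, the vertex $u$ lies on the leg of the selected leaf. For $g>k$, the top vertices of the affected legs are pairwise incomparable and lie within distance $g-k$ below $u$. The same count shows that $u$ exists and is not the root, provided that more than this many leaves are available. So a schedule exists if the sum of these costs is less than $\eps n/k$.

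If $k<2\ell_0(\theta)$, then a $(2,11m,0)$-schedule costs at most
\[
22m\Delta^2+\sum_{a\ge1}4m\beta^{1-a}\Delta^{2a+2}\le30m\Delta^4<\eps n/k.
\]
As $T$ has at least $\eps n/(2\ell_0)$ leaves, Proposition~\ref{prop:leaves} applies.

Otherwise, let $a_0:=\lfloor k/8\rfloor$ and $N:=\lceil13\theta n/k\rceil$. Since $m\le n/d$, we have $m2^{-a_0}\le\theta n/k$, and so $y_{a_0}\le N$. The first block needs gain $\lfloor k/2\rfloor+2a_0+1\le k$, so each of its leaves costs one. A leaf in block $a>a_0$ costs at most $\Delta^{2a-2}$. The total cost is at most
\[
2N+\sum_{a>a_0}4m\beta^{1-a}\Delta^{2a-2}\le2N+8m2^{-a_0}\le3N<\eps n/k,
\]
and Proposition~\ref{prop:legs} applies.
\end{proof}

\section{Random Trees}\label{sec:random}

The factor $\Delta^4$ above arose only in finding a schedule. We now show that a random tree has one already when $d=C\Delta$. Let $T$ be uniformly distributed on $\mathcal T_{\mathbf d}$, and let $q$ be its number of leaves. Put $\beta:=\Delta+8^{10}$, $\theta:=10^{-6}$, and $d:=C\Delta$ with $C$ large. An event is \emph{very likely} if it has probability $1-e^{-n^{\Omega(1)}}$.

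Assume for now that $q>n/(100\log^5n)$, and root $T$ at a fixed leaf. Let $T^\circ$ be obtained by suppressing the vertices of degree two. It has $e$ edges, where $q\le e\le2q$. Every choice of $T^\circ$ arises from the same number of trees $T$, so $T^\circ$ is uniform among the trees with its degrees. Given $T^\circ$, the numbers of suppressed vertices on its edges form a uniformly random composition of $n-1-e$ into $e$ non-negative parts.

We use the following bijection of Foata and Fuchs, in the form given in~\cite{ABDMM}. Consider a rooted labeled tree in which each vertex $v$ has a prescribed number $c_v$ of children, and let $v_1<v_2<\cdots$ be its leaves. Write down the path from the root to $v_1$. Then, for $i=2,3,\dots$, write down the path to $v_i$ that starts at its last ancestor already written. Omit the leaves themselves. This is a bijection from such trees to the sequences in which each $v$ occurs $c_v$ times. The $i$-th path is the $i$-th \emph{segment} of the sequence, where a new segment starts at each \emph{repeat}, that is, at each entry whose value has occurred before. For $i\ge2$, the gain of $v_i$ equals the number of entries in the $i$-th segment.

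\begin{lemma}[Schedules in Random Trees]\label{lem:random}
There is an absolute constant $c_1>0$ such that the following is very likely. The tree $T^\circ$ has disjoint sets of non-root leaves $L_*,L_0,\dots,L_{a^*}$ with $|L_*|\ge q/300$ and $|L_a|\ge c_18^{-a}q/\Delta$. These can be listed in this order so that every leaf of $L_a$ has gain at least $2a+3$.
\end{lemma}

\begin{proof}
Apply the bijection to $T^\circ$ without its root, rooted at the neighbor of that root. We obtain a uniformly random ordering of a multiset of size $M:=e-1$, in which each value occurs between $2$ and $\Delta$ times. Read it from left to right. Let $R_i$ be the number of unread entries whose value occurs among the first $i$ entries. The next entry is a repeat with probability $R_i/(M-i)$. A repeat decreases $R_i$ by one, and any other entry increases it by at least one and at most $\Delta$. Note that $\Delta\le\sqrt n=o(M)$.

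Let $\sigma$ be the first $i$ with $R_i\ge M/10$. While $i<\sigma$ and $i\le M/4$, a repeat has probability at most $2/15$. By Chernoff's inequality, it is very likely that at most $M/20$ repeats occur in this period. If $\sigma>M/4$, we would then have $R_{\lfloor M/4\rfloor}\ge3M/20-1$, which is impossible. So we may condition on the first $\sigma$ entries and assume $\sigma\le M/4$.

Call the $R_\sigma$ unread entries with a known value \emph{special}. The expected number of special entries that are immediately followed by another one is $R_\sigma(R_\sigma-1)/(M-\sigma)\ge M/101$. A transposition changes this number by at most four, so by Azuma's inequality it is very likely to be at least $q/300$. Each such entry is a segment by itself, and it corresponds to a leaf all of whose ancestors were read by time $\sigma$. Let $L_*$ consist of these leaves.

During the next $M/(20\Delta)$ steps we have $M/20\le R_i\le3M/20+\Delta$. So at each of these steps, whatever the past, the probability of a repeat lies between $1/20$ and $1/4$. Divide this period into consecutive intervals of lengths $\lfloor2^{-a-1}M/(20\Delta)\rfloor$ for $0\le a\le a^*$, and cut the $a$-th interval into slots of length $2a+3$. Given the past, a slot consists of a repeat followed by $2a+2$ non-repeats with probability at least $(3/4)^{2a+2}/20$. In that case it starts a segment with at least $2a+3$ entries, and we put the corresponding leaf into $L_a$.

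Thus $|L_a|$ stochastically dominates a binomial variable of mean $\Omega(8^{-a}q/\Delta)$. Since $\beta\ge8^{10}$, we have $8^{a^*}\le8n^{1/10}$, so this mean is at least $n^{1/3}$. By Chernoff's inequality, it is very likely that all sets $L_a$ have the required size. List $L_*$ first, and then the other leaves in their natural order. The vertices counted in the gain of a leaf in $L_a$ were not read by time $\sigma$, so they are not ancestors of leaves in $L_*$. Hence the gains are as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $q\le n/(100\log^5n)$, and let $k:=\lceil\log^5n\rceil$. In any tree of $\mathcal T_{\mathbf d}$, the at least $n-2q$ vertices of degree two form at most $2q$ paths. So there are at least $(n-2q)/k-2q\ge n/(2k)$ disjoint bare paths on $k$ vertices, and Proposition~\ref{prop:bare} applies to every tree.

Otherwise, take the sets from Lemma~\ref{lem:random}, and let $k:=\lfloor n/(5q)\rfloor\le n^{1/4}$. Gains in $T$ are at least as large as in $T^\circ$. If $k<2\ell_0(\theta)$, then $q\ge n/(10\ell_0)$. As $m\le n/(C\Delta)$, we get $|L_0|\ge22m$ and $|L_a|\ge4m\beta^{1-a}$ for $1\le a\le a^*$. So $T$ has a $(2,11m,0)$-schedule, and Proposition~\ref{prop:leaves} applies.

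Finally, let $k\ge2\ell_0(\theta)$. Given $T^\circ$, the numbers of suppressed vertices on the edges are distributed as independent geometric variables with success probability $p:=e/(n-1)$, conditioned on having sum $n-1-e$. This event has probability $p\cdot\Pr[\mathrm{Bin}(n-1,p)=e]\ge n^{-2}$. Each of the independent variables is at least $k$ with probability $(1-p)^k\ge1/2$. By Chernoff's inequality, it is therefore very likely that at least a third of the leaves in each of $L_*,L_0,\dots,L_{a^*}$ lie on legs on $k$ vertices. Keep only these leaves.

Let $a_0:=\lfloor k/8\rfloor$ and $N:=\lceil13\theta n/k\rceil$. As in the proof of Theorem~\ref{thm:legs}, we have $y_{a_0}\le N$. Since $k\ge n/(10q)$, we have $2N\le q/900$. So $L_*$ supplies the first block, with gains at least $k\ge\lfloor k/2\rfloor+2a_0+1$. For $a_0<a\le a^*$, the leaves of $L_a$ have gain at least $k+2a+2$ in $T$. Moreover, $(\beta/8)^{a-1}\ge2^{a_0}\ge k/8$, and so
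\[
\frac{c_18^{-a}q}{3\Delta}\ge\frac{c_18^{-a}n}{30k\Delta}\ge4m\beta^{1-a}
\]
if $C$ is large enough. Thus $L_a$ supplies block $a$, and Proposition~\ref{prop:legs} applies.

The properties of $T$ that we have used depend only on $n$ and $\Delta$, and not on $G$. Let $\mathcal T^*_{\mathbf d}$ be the set of trees that have them.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have determined, up to a constant factor, the expansion that forces almost all trees with each degree sequence of maximum degree $\Delta\le\sqrt n$. In particular, the trees responsible for the superlinear lower bound of~\cite{JKS} are rare within every degree sequence. We have also removed the dependence on $n$ for all trees with many legs of one size, including all combs.

We have not shown that expansion depending only on $\Delta$ forces every tree in $\mathcal T(n,\Delta)$. Our reservoir does not control how the ends of its paths are paired. This is harmless for legs, and it can be corrected on bare paths of polylogarithmic length. It is a real obstacle for trees with few leaves whose vertices lie mostly on short bare paths that are not legs. The simplest example is a long path with $n/k$ leaves attached at irregular places, where $k$ is a constant much larger than $d$. It would also be interesting to find the best power of $\Delta$ in Theorem~\ref{thm:legs}. The construction in~\cite{JKS} for $\Delta\approx\sqrt n$ shows that it is at least two.

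\begin{thebibliography}{99}
\bibitem{ABDMM} L.~Addario-Berry, A.~Blanc-Renaudie, S.~Donderwinkel, M.~Maazoun, and J.~B.~Martin, \emph{The Foata--Fuchs proof of Cayley's formula, and its probabilistic uses}, Electron. Commun. Probab. 28 (2023).
\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Embedding nearly-spanning bounded degree trees}, Combinatorica 27 (2007), 629--644.
\bibitem{Bat} K.~E.~Batcher, \emph{Sorting networks and their applications}, Proc. AFIPS Spring Joint Computer Conference (1968), 307--314.
\bibitem{Ben} V.~E.~Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.
\bibitem{CLZ} A.~Cohen Antonir, L.~Lichev, and M.~Zhukovskii, \emph{Universality in random graphs via optimal linking systems: trees and beyond}, arXiv:2608.06358.
\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich, and R.~Nenadov, \emph{Rolling backwards can move you forward: on embedding problems in sparse expanders}, Trans. Amer. Math. Soc. 375 (2022), 5195--5216.
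\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and applications}, arXiv:2402.06603.
\bibitem{FP} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica 7 (1987), 71--76.
\bibitem{HY} J.~Han and D.~Yang, \emph{Spanning trees in sparse expanders}, arXiv:2211.04758.
\bibitem{Hax} P.~E.~Haxell, \emph{Tree embeddings}, J. Graph Theory 36 (2001), 121--130.
\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser, and M.~Pavez-Sign\'e, \emph{Spanning trees in pseudorandom graphs via sorting networks}, arXiv:2311.03185.
\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JKS} D.~Johannsen, M.~Krivelevich, and W.~Samotij, \emph{Expanders are universal for the class of all spanning trees}, Combin. Probab. Comput. 22 (2013), 253--281; arXiv:1108.4647.
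\bibitem{KLW} J.~Kahn, E.~Lubetzky, and N.~Wormald, \emph{The threshold for combs in random graphs}, Random Structures Algorithms 48 (2016), 794--802.
\bibitem{KLOP} D.~K\"uhn, J.~Lapinskas, D.~Osthus, and V.~Patel, \emph{Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments}, Proc. Lond. Math. Soc. 109 (2014), 733--762.
\bibitem{Mon} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. 356 (2019), 106793.
\bibitem{Moon} J.~W.~Moon, \emph{On the maximum degree in a random tree}, Michigan Math. J. 15 (1968), 429--432.
\bibitem{PS} M.~Pavez-Sign\'e, \emph{Spanning trees in the square of pseudorandom graphs}, preprint, 2023.
\bibitem{Wang} Y.~Wang, \emph{On the number of distinct spanning trees in pseudorandom graphs}, arXiv:2605.12742.
\end{thebibliography}

\end{document}
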